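\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lmu}{\underline{\mu}}
\newcommand{\umu}{\overline{\mu}}

\begin{document}

\title{\textbf{A Strong Law of Large Numbers under Sublinear Expectations without Moment Conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
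\maketitle

\begin{abstract}
For i.i.d.\ random variables $\{\xi_k\}$ under a sublinear expectation $\E=\sup_{P\in\Theta}E_P$, with a weakly compact set of joint laws, we determine all real numbers to which the averages $\bar\xi_n=(\xi_1+\cdots+\xi_n)/n$ can converge. No moment condition is imposed. These numbers form a closed interval $I$, characterized by the convergence of a series. Under every $P\in\Theta$, a finite limit of $\bar\xi_n$ lies in $I$ almost surely. Conversely, every $I$-valued function of Baire class one of the whole sequence is the almost sure limit under some $P\in\Theta$. If $\xi_1$ is integrable under at least one $P\in\Theta$, we compute $I$ from truncated moments of $\xi_1$. In particular, $\E[|\xi_1|]<\infty$ is enough to reach every point of $[-\E[-\xi_1],\E[\xi_1]]$, for which Song assumed a moment of order greater than one and Zhang assumed uniform integrability. Examples show that $I$ may be larger than the mean interval, and that product measures may miss all but one of its points.
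\end{abstract}

\textbf{MSC-classification}: 60F15; 60G50; 60G65

\section{Introduction}

Throughout, $\xi_1,\xi_2,\dots$ are i.i.d.\ in the sense of Peng under $\E=\sup_{P\in\Theta}E_P$, and $\bar\xi_n$ is the average of the first $n$ of them. When $\E[|\xi_1|]<\infty$, we write $\lmu=-\E[-\xi_1]$ and $\umu=\E[\xi_1]$. Peng's weak law \cite{Peng} states that $\E[\phi(\bar\xi_n)]\to\max_{[\lmu,\umu]}\phi$ for bounded Lipschitz $\phi$, under the uniform integrability condition
\begin{equation}\label{UI}
\lim_{c\to\infty}\E[(|\xi_1|-c)^+]=0 .
\end{equation}

Song \cite{Song} showed that the whole mean interval is also reached almost surely. If $\Theta$ is a weakly compact set of probabilities on a Polish space $\Omega$ and $\xi_k\in L^{1+\beta}_\E(\Omega)$ for some $\beta>0$, then each $\mu\in[\lmu,\umu]$ admits $P_\mu\in\Theta$ with
\begin{equation}\label{SLLN}
\bar\xi_n\to\mu,\quad P_\mu\text{-a.s.}
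\end{equation}
On $\Omega=\R^\N$ he could replace $\mu$ by a Borel function of $\xi_1,\dots,\xi_d$. The strongest result of this kind known to us is due to Zhang \cite{Zhang23}. It needs only \eqref{UI}, allows continuous functions of the whole sequence as limits, and prescribes random intervals as cluster sets.

In this paper we remove the moment assumption and find the exact set of limits. We keep only the compactness of the set of laws of $(\xi_1,\xi_2,\dots)$, which is Assumption (C) in Section 2. It holds in the settings of \cite{Song} and \cite{Zhang23}, and \eqref{SLLN} can fail without it (\cite{Teran}, \cite[Section 5]{Song}). Put
\begin{gather}
q_n(\mu,\ve)=\inf_{P\in\Theta}P\Big(\max_{k\le n}|\xi_1+\cdots+\xi_k-k\mu|>\ve n\Big),\label{q}\\
I=\Big\{\mu\in\R:\ \sum_{j\ge0}q_{2^j}(\mu,\ve)<\infty\ \text{ for all }\ve>0\Big\}.\label{I}
\end{gather}
Our first result is the following (Theorems \ref{thm-bound} and \ref{thm-cluster}, Corollary \ref{cor-limit}).

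\medskip
\noindent\textbf{1.} \emph{The set $I$ is a closed interval, possibly empty or unbounded.}
\begin{itemize}
\item[i)] \emph{For every $P\in\Theta$, we have $\lim_n\bar\xi_n\in I$, $P$-a.s.\ on the event that the limit exists in $\R$.}
\item[ii)] \emph{Let $\pi:\R^\N\to I$ be a pointwise limit of continuous functions, or of Borel functions of finitely many coordinates. Then there is $P\in\Theta$ such that $\bar\xi_n\to\pi(\xi_1,\xi_2,\dots)$, $P$-a.s.}
\end{itemize}

The probability in ii) belongs to $\Theta$ itself, which need not be convex. We also prescribe the cluster set when the averages oscillate. By an example from \cite{Song}, ii) fails for functions of Baire class two whenever $I$ has more than one point (Remark \ref{rem-baire}).

Our main result computes $I$ from the distribution of $\xi_1$ alone. Let $\K$ be the closed convex hull of the laws of $\xi_1$ under $P\in\Theta$. Let $M$ be the set of $\mu\in\R$ for which there are $\nu_n\in\K$ with
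\begin{equation}\label{M}
\sum_{n}\nu_n(|x|>n)<\infty,\qquad \int_{|x|\le n}x\,d\nu_n\to\mu,\qquad \frac1n\int_{|x|\le n}x^2\,d\nu_n\to0 .
\end{equation}
We prove the following (Theorem \ref{thm-main}, Corollary \ref{cor-first}).

\medskip
\noindent\textbf{2.} \emph{We always have $M\subset I$, and $I=M$ whenever $M$ is not empty. This is the case if $E_P[|\xi_1|]<\infty$ for at least one $P\in\Theta$. If $\E[|\xi_1|]<\infty$, then:}
\begin{itemize}
\item[i)] \emph{the third condition in \eqref{M} can be omitted;}
\item[ii)] \emph{$[\lmu,\umu]\subset I$, with equality if one of the two tails of $\xi_1$ is uniformly integrable.}
\end{itemize}

When $\K$ consists of one law, \eqref{M} says that this law is integrable with mean $\mu$, as in Kolmogorov's theorem. In general the mean interval is not the answer: in Example \ref{ex-test}, $\lmu=\umu=0$, and $I$ is $\{0\}$ or $[0,1]$ according to a series test. Nor is \eqref{M} a criterion for independent variables. In Example \ref{ex-product}, $I=[0,1]$, but no product measure in $\Theta$ gives a positive limit. The construction must therefore react to the path. Ours confines the partial sums to a cone, and uses $\nu_n$ when their distance to the boundary is of order $n$. Finally, Example \ref{ex-empty} shows that $I=M$ is false without a hypothesis. When $M$ is empty, \eqref{I} is the only description of $I$ that we obtain.

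A different question is when all cluster points of $\bar\xi_n$ lie in $[\lmu,\umu]$ under every $P\in\Theta$; for this see \cite{Chen,Zhang16,Zhang21,Kozlov}. Li and Zong \cite{LZ} characterized Peng's weak law through truncated means, and showed that a first moment does not suffice for it. The series in \eqref{I} is modelled on the classical ones of Spitzer \cite{Spitzer} and Baum and Katz \cite{BK}. The supermartingale method in Lemma \ref{lem-suff} is in the tradition of Lamperti \cite{Lamperti}.

\section{Basic notions}

\subsection{I.i.d.\ sequences under sublinear expectations}

Let $\Theta$ be a nonempty set of probabilities on a measurable space $(\Omega,\mathcal F)$, and let $\E=\sup_{P\in\Theta}E_P$. We write $C_{b,Lip}(\R^n)$ for the bounded Lipschitz functions on $\R^n$.

\begin{definition}
Real random variables $\xi=(\xi_1,\xi_2,\dots)$ are i.i.d.\ under $\E$ if, for all $n\ge1$ and $\phi\in C_{b,Lip}(\R^{n+1})$,
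\begin{equation}\label{iid}
\E[\phi(\xi_1,\dots,\xi_{n+1})]=\E\big[\,\E[\phi(x,\xi_1)]\big|_{x=(\xi_1,\dots,\xi_n)}\big].
\end{equation}
\end{definition}

This is Peng's definition. It involves bounded functions only, so it requires no integrability. We fix such a sequence and make one standing assumption.

\medskip
\noindent\textbf{Assumption (C).} The set $\Gamma=\{P\circ\xi^{-1}:P\in\Theta\}$ of probabilities on $\R^\N$ is weakly compact.
\medskip

Suppose that $\Omega$ is Polish, $\Theta$ is weakly compact and each $\xi_k$ is quasi-continuous. The last condition means that $\xi_k$ is continuous outside open sets $O$ with $\sup_PP(O)$ arbitrarily small; elements of $L^1_\E(\Omega)$ have such versions \cite{DHP}. By Tietze's theorem, $P\mapsto E_P[\phi(\xi_1,\dots,\xi_n)]$ is then continuous on $\Theta$ for $\phi\in C_{b,Lip}(\R^n)$. Hence $P\mapsto P\circ\xi^{-1}$ is continuous and (C) holds. Condition (CC) of \cite{Zhang23} also implies (C), by Lemma 3.1 there.

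\subsection{The laws of the sequence}

Let $\K$ be the set of probabilities $\nu$ on $\R$ such that
\begin{equation}\label{K}
\int\psi\,d\nu\le\E[\psi(\xi_1)]\quad\text{for all }\psi\in C_{b,Lip}(\R).
\end{equation}
By the Hahn--Banach theorem this is the closed convex hull of the laws of $\xi_1$. It is tight by (C), hence weakly compact, and it contains all mixtures of its elements. By the Lindel\"of property, countably many $\psi$ suffice in \eqref{K}.

\begin{definition}
A real process $X=(X_1,X_2,\dots)$, on any probability space with probability $\sP$ and expectation $\sE$, is a $\K$-process if for all $n\ge0$ and $\psi\in C_{b,Lip}(\R)$,
\[
\sE[\psi(X_{n+1})\mid X_1,\dots,X_n]\le\E[\psi(\xi_1)]\quad\text{a.s.}
\]
We denote by $\cR$ the set of laws of $\K$-processes.
\end{definition}

Equivalently, the conditional law of $X_{n+1}$ given the past is $\kappa_n(X_1,\dots,X_n)$ for a Borel kernel $\kappa_n:\R^n\to\K$. It follows that the conditional law of $(X_{n+1},X_{n+2},\dots)$ given $X_1,\dots,X_n$ belongs to $\cR$ a.s. For a $\K$-process we write $S_n=X_1+\cdots+X_n$, $S_0=0$ and $\bar X_n=S_n/n$.

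Part i) of the next lemma is known, see \cite{GL} and \cite[Lemma 4.7]{Song}. Part ii) is the barycentre argument of Choquet theory \cite{Phelps}.

\begin{lemma}\label{lem-transfer}
\begin{itemize}
\item[i)] $\Gamma\subset\cR$.
\item[ii)] Every $Q\in\cR$ has the form $Q=\int_\Gamma R\,\eta(dR)$ for a Borel probability $\eta$ on $\Gamma$.
\end{itemize}
Consequently, for a Borel set $A\subset\R^\N$, we have $\inf_{Q\in\cR}Q(A)=\inf_{P\in\Theta}P(\xi\in A)$. If $Q(A)=1$ for some $Q\in\cR$, then $P(\xi\in A)=1$ for some $P\in\Theta$.
\end{lemma}

\begin{proof}
i) Let $P\in\Theta$, $0\le\phi\in C_{b,Lip}(\R^n)$ and $\psi\in C_{b,Lip}(\R)$. By \eqref{iid}, the variable $\phi(\xi_1,\dots,\xi_n)\big(\psi(\xi_{n+1})-\E[\psi(\xi_1)]\big)$ has sublinear expectation $0$. Its $P$-expectation is therefore at most $0$. A monotone class argument in $\phi$, or approximation in $L^1$, gives the conditional inequality.

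ii) For $\phi\in C_{b,Lip}(\R^{n+1})$, the function $\phi'(x)=\E[\phi(x,\xi_1)]$ belongs to $C_{b,Lip}(\R^n)$, and $E_Q[\phi]\le E_Q[\phi']$. Induction and \eqref{iid} give
\[
E_Q[\phi]\le\E[\phi(\xi_1,\dots,\xi_{n+1})]=\max_{R\in\Gamma}E_R[\phi].
\]
The functions $R\mapsto E_R[\phi]$, with $n$ and $\phi$ arbitrary, form a subspace of $C(\Gamma)$. On it, $E_Q[\phi]$ is thus a well defined linear functional dominated by the maximum. By the Hahn--Banach and Riesz theorems, it is integration against a probability $\eta$ on $\Gamma$. The measures $Q$ and $\int R\,\eta(dR)$ agree on all these $\phi$, so they are equal. The last two assertions follow from i) and $Q(A)=\int R(A)\,\eta(dR)$.
\end{proof}

In particular, the infimum in \eqref{q} may be taken over all $\K$-processes. Applying ii) to $\nu^{\otimes\N}$, we also see that each $\nu\in\K$ is a mixture of laws of $\xi_1$.

\section{A strong law of large numbers without moment conditions}

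We first show that finite limits of $\bar\xi_n$ lie in $I$. Then we construct probabilities under which the averages follow prescribed targets in $I$.

\subsection{The bounds of limits}

The number $q_n(\mu,\ve)$ is nonincreasing in $\ve$, and the triangle inequality gives
\begin{equation}\label{mono}
q_n(\mu',\ve+|\mu-\mu'|)\le q_n(\mu,\ve).
\end{equation}
Hence $I$ is closed.

\begin{lemma}\label{lem-BC}
If some $\K$-process satisfies $\sP(\limsup_n|\bar X_n-\mu|<\ve)>0$, then
\[
\sum_jq_{2^j}(\mu,3\ve)<\infty .
\]
\end{lemma}

\begin{proof}
Let $B_j=\{\max_{k\le2^j}|S_{2^j+k}-S_{2^j}-k\mu|>3\ve2^j\}$. This event depends on $X_1,\dots,X_{2^{j+1}}$, and its conditional probability given $X_1,\dots,X_{2^j}$ is at least $q_{2^j}(\mu,3\ve)$. If the series diverges, then for every $J$,
\[
\sP\Big(\bigcap_{j\ge J}B_j^c\Big)\le\prod_{j\ge J}\big(1-q_{2^j}(\mu,3\ve)\big)=0 .
\]
So infinitely many $B_j$ occur a.s. But only finitely many occur on a path for which $|S_n-n\mu|\le\ve n$ eventually.
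\end{proof}

\begin{theorem}\label{thm-bound}
For every $P\in\Theta$, the event that $\bar\xi_n$ converges to a point of $\R\setminus I$ is $P$-null.
\end{theorem}

\begin{proof}
Let $N$ be the union of the events $\{\limsup_n|\bar\xi_n-\mu|<\ve\}$ over all rational $\mu$ and $\ve>0$ with $\sum_jq_{2^j}(\mu,3\ve)=\infty$. By Lemmas \ref{lem-transfer} and \ref{lem-BC}, $P(N)=0$. Suppose that $\bar\xi_n(\omega)\to\mu'\in\R\setminus I$. Choose a rational $\ve>0$ with $\sum_jq_{2^j}(\mu',4\ve)=\infty$, and a rational $\mu$ with $|\mu-\mu'|<\ve$. By \eqref{mono}, $\sum_jq_{2^j}(\mu,3\ve)=\infty$, so $\omega\in N$.
\end{proof}

\subsection{Convergence of empirical averages to prescribed limits}

\begin{lemma}\label{lem-const}
For each $\mu\in I$ there is a $\K$-process with $\bar X_n\to\mu$ a.s.
\end{lemma}

\begin{proof}
By a diagonal argument, there are $\ve_j\to0$ with $\sum_jq_{2^j}(\mu,\ve_j)<\infty$. For each $j\ge0$, take a $\K$-process for which $\Delta_j=\max_{k\le2^j}|S_k-k\mu|$ exceeds $\ve_j2^j$ with probability at most $q_{2^j}(\mu,\ve_j)+2^{-j}$. Make these processes independent, and put the first $2^j$ terms of the $j$th one in the positions $2^j,\dots,2^{j+1}-1$. The result is a $\K$-process. By the Borel--Cantelli lemma, $\Delta_j=o(2^j)$ a.s. For $2^j\le n<2^{j+1}$, the new process satisfies $|S_n-n\mu|\le\Delta_0+\cdots+\Delta_j=o(n)$.
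\end{proof}

Under \eqref{UI}, the next lemma corresponds to \cite[Theorem 2.1]{Zhang23}. That result uses martingale differences, which are not available here.

\begin{lemma}\label{lem-track}
Let $g_n:\R^{n-1}\to I$, $n\ge1$, be Borel functions. There is a $\K$-process $X$ such that, with $G_n=g_n(X_1,\dots,X_{n-1})$,
\[
\frac1n\sum_{k=1}^n(X_k-G_k)\to0\quad\text{a.s.\ on }\{\sup_n|G_n|<\infty\}.
\]
\end{lemma}

\begin{proof}
Let $(\mu_i)_{i\ge1}$ be dense in $I$. By Lemma \ref{lem-const}, there are independent $\K$-processes $Y^i$ whose averages converge to $\mu_i$ a.s. The variables
\[
C_i=\sup_{k\ge0}\Big(\Big|\sum_{l\le k}(Y^i_l-\mu_i)\Big|-2^{-i}k\Big)
\]
are finite a.s. Choose integers $1=T_1<T_2<\cdots$ with $\sP(C_i>2^{-i}T_i)\le2^{-i}$ for $i\ge2$. Define $X$ recursively. Among the indices $i$ with $T_i\le n$, let $i_n$ be the first one that minimizes $|\mu_i-G_n|$. Let $X_n$ be the first term of $Y^{i_n}$ that has not been used yet.

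\noindent\textbf{STEP 1.} $X$ is a $\K$-process.

Fix indices $a_1,\dots,a_{n+1}$, and let $n_i=\#\{k\le n:a_k=i\}$. The event $\{i_1=a_1,\dots,i_{n+1}=a_{n+1}\}$, and the values of $X_1,\dots,X_n$ on it, are determined by the variables $Y^i_l$ with $l\le n_i$, $i\ge1$. On this event $X_{n+1}=Y^a_{n_a+1}$, where $a=a_{n+1}$. By independence, the conditional expectation of $\psi(Y^a_{n_a+1})$ given those variables is at most $\E[\psi(\xi_1)]$. Summing over $a_1,\dots,a_{n+1}$ proves the claim.

\noindent\textbf{STEP 2.} The convergence.

With $N_i(n)=\#\{k\le n:i_k=i\}\le n$, we have
\[
\sum_{k\le n}(X_k-\mu_{i_k})=\sum_{i:\,T_i\le n}\ \sum_{l\le N_i(n)}(Y^i_l-\mu_i).
\]
For each fixed $i$, the inner sum is $o(n)$ a.s. Almost surely $C_i\le2^{-i}T_i$ for all large $i$, and for these $i$ the inner sum is at most $2^{1-i}n$ in absolute value. Hence the left side is $o(n)$ a.s. If $(G_n)$ is bounded, it stays in a compact subset of $I$, and so $\mu_{i_n}-G_n\to0$.
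\end{proof}

\begin{theorem}\label{thm-cluster}
The set $I$ is a closed interval. Let $\pi_n:\R^n\to I$ be Borel functions and $\Pi_n=\pi_n(\xi_1,\dots,\xi_n)$. Then there is $P\in\Theta$ such that, $P$-a.s.\ on $\{\sup_n|\Pi_n|<\infty\}$, the set of cluster points of $(\bar\xi_n)$ is
\[
\big[\liminf_n\Pi_n,\ \limsup_n\Pi_n\big].
\]
\end{theorem}

\begin{proof}
Let $a<\mu<b$ with $a,b\in I$. As in \cite{Song}, choose constants $g_n\in\{a,b\}$ whose averages tend to $\mu$. Lemma \ref{lem-track} gives a $\K$-process with $\bar X_n\to\mu$ a.s., and Lemma \ref{lem-BC} gives $\mu\in I$. So $I$ is an interval.

For $l\ge3$, let $h_l$ be the maximum of $\pi_k$ over $(l-2)!<k\le l!$ if $l$ is even, and the minimum if $l$ is odd. Put $g_n=h_l$ for $l!<n\le(l+1)!$, and let $g_1,\dots,g_6$ be constants in $I$. Then $g_n$ depends only on the first $n-1$ coordinates. By Lemmas \ref{lem-track} and \ref{lem-transfer}, there is $P\in\Theta$ such that $\bar\xi_n-\bar g_n\to0$, $P$-a.s.\ on $\{\sup_n|\Pi_n|<\infty\}$. Here $\bar g_n$ is the average of $g_1,\dots,g_n$ along $\xi$.

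Fix a path on which $(\Pi_n)$ is bounded. The ranges $((l-2)!,l!]$ with $l$ even cover all large integers, and so do those with $l$ odd. Hence $(h_l)$ has the same upper and lower limits as $(\Pi_n)$. The cluster points of $(\bar g_n)$ lie between these limits. Both limits are cluster points, because $\bar g_{(l+1)!}-h_l\to0$. So are all points in between, because $\bar g_{n+1}-\bar g_n\to0$.
\end{proof}

\begin{corollary}\label{cor-limit}
Let $\pi:\R^\N\to I$ be the pointwise limit of functions $f_l$. Suppose that each $f_l$ is a Borel function of finitely many coordinates, or that each $f_l$ is continuous. Then there is $P\in\Theta$ with $\bar\xi_n\to\pi(\xi)$, $P$-a.s. In particular, a real number $\mu$ satisfies \eqref{SLLN} for some $P_\mu\in\Theta$ if and only if $\mu\in I$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-cluster}, it suffices to find Borel functions $\pi_n$ on $\R^n$ with $\pi_n(x_1,\dots,x_n)\to\pi(x)$ for every $x$; we may then project them onto $I$. In the first case, repeat each $f_l$ sufficiently often.

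In the second case, let $o_{l,n}(x)$ be the oscillation of $f_l$ on $\{y:y_k=x_k\text{ for }k\le n\}$. It is a lower semicontinuous function of $(x_1,\dots,x_n)$, and it tends to $0$ as $n\to\infty$. Let $l_n(x)$ be the largest $l\le n$ with $o_{l,n}(x)\le1/l$, or $1$ if there is none. Then $l_n(x)\to\infty$, and we may take $\pi_n(x_1,\dots,x_n)=f_{l_n(x)}(x_1,\dots,x_n,0,0,\dots)$.

The last assertion follows with Theorem \ref{thm-bound}.
\end{proof}

\begin{remark}\label{rem-baire}\rm
Let $a<b$ belong to $I$. Put $\pi=b$ on the $F_\sigma$ set $\{x:\limsup_n\bar x_n<(a+b)/2\}$ and $\pi=a$ elsewhere. This function is of Baire class two, and no sequence $x$ satisfies $\bar x_n\to\pi(x)$. It is the example that follows Corollary 4.2 in \cite{Song}. Thus Corollary \ref{cor-limit} is optimal in the Baire hierarchy, and the extension to all Borel functions conjectured in \cite[Remark 2.4]{Zhang23} does not hold.
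\end{remark}

\begin{remark}\rm
Let $\Omega=\R^\N$ and $\Theta=\cR$, the largest representing set. The refinements in \cite[Theorem 4.1]{Song} carry over. To make $P$ agree with a given $P_0\in\cR$ on the first $d$ coordinates, read the first $d$ terms in Lemma \ref{lem-track} from an additional independent process with law $P_0$. By Choquet's theorem \cite{Phelps}, $P$ is a mixture of extreme points of $\cR$, and almost all of them have the same almost sure property. If the $d$-dimensional marginal of $P_0$ is extreme among such marginals, almost all of them have this marginal too.
\end{remark}

\section{On the interval of limits}

In this section we compare $I$ with the set $M$ defined by \eqref{M}. For a probability $\nu$ on $\R$ and $t>0$, put
\[
r_t(\nu)=t\,\nu(|x|>t),\qquad m_t(\nu)=\int_{|x|\le t}x\,d\nu,\qquad v_t(\nu)=\frac1t\int_{|x|\le t}x^2\,d\nu .
\]
These quantities are affine in $\nu$. For $s\le t$,
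\begin{equation}\label{scale}
\max\Big\{r_t(\nu),\ |m_t(\nu)-m_s(\nu)|,\ \big|v_t(\nu)-\tfrac st v_s(\nu)\big|\Big\}\le t\,\nu(|x|>s)=\frac ts\,r_s(\nu).
\end{equation}
Call a sequence $(\lambda_j)_{j\ge0}$ in $\K$ \emph{admissible} if $\sum_jr_{2^j}(\lambda_j)<\infty$. Finitely many terms do not matter for this, so we shall often define $\lambda_j$ only for large $j$.

\begin{lemma}\label{lem-dyadic}
The following are equivalent:
\begin{itemize}
\item[a)] $\mu\in M$;
\item[b)] some admissible sequence satisfies $m_{2^j}(\lambda_j)\to\mu$ and $v_{2^j}(\lambda_j)\to0$;
\item[c)] for each $\ve>0$, some admissible sequence satisfies $\limsup_j\big(|m_{2^j}(\lambda_j)-\mu|+v_{2^j}(\lambda_j)\big)\le\ve$.
\end{itemize}
The equivalence of a) and b) remains true if the condition on second moments is removed from both. Replacing every $\xi_k$ by $\pm\xi_k+c$ replaces $M$ by $\pm M+c$ and $I$ by $\pm I+c$.
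\end{lemma}

\begin{proof}
Given $(\nu_n)$ as in \eqref{M}, choose $n_j\in(2^{j-1},2^j]$ minimizing $\nu_n(|x|>n)$, and put $\lambda_j=\nu_{n_j}$. Then $\sum_jr_{n_j}(\nu_{n_j})\le2\sum_n\nu_n(|x|>n)$, and \eqref{scale} gives b). Conversely, given $(\lambda_j)$, put $\nu_n=\lambda_j$ for $2^j\le n<2^{j+1}$ and use \eqref{scale} again. Neither direction uses $v$ to control $r$ or $m$.

Clearly b) implies c). Assume c), and let $(\lambda^l_j)_j$ correspond to $\ve=1/l$. Choose $j_1<j_2<\cdots$ such that $\sum_{j\ge j_l}r_{2^j}(\lambda_j^l)\le2^{-l}$ and $|m_{2^j}(\lambda^l_j)-\mu|+v_{2^j}(\lambda^l_j)\le2/l$ for $j\ge j_l$. Taking $\lambda_j=\lambda_j^l$ for $j_l\le j<j_{l+1}$ gives b).

The last assertion is clear for $I$ and for reflections. Let $\nu'$ be the translate of $\nu$ by $c$, and let $t\ge|c|$. Splitting the integrals at $|x|=t$ gives
\[
r_{2t}(\nu')\le2r_t(\nu),\quad |m_{2t}(\nu')-m_t(\nu)-c|\le3r_t(\nu),\quad v_{2t}(\nu')\le v_t(\nu)+\frac{c^2}t+2r_t(\nu).
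\]
So b) passes to the translated sequence, with the index shifted by one.
\end{proof}

\subsection{The inclusion $M\subset I$}

Drawing independently from $\lambda_j$ during the $j$th dyadic block is not enough, because the variances need not decay at a summable rate. We let the distance to the boundary of a cone select $j$ instead. The point is that each $\lambda_j$ is still used only $O(2^j)$ times on average.

\begin{lemma}\label{lem-suff}
$M\subset I$.
\end{lemma}

\begin{proof}
By translation, it suffices to show that $0\in M$ implies $0\in I$. Take $(\lambda_j)$ as in Lemma \ref{lem-dyadic} b), and fix $\ve\in(0,1)$. Choose $j_0\ge0$ such that for $j\ge j_0$ and both signs,
\begin{equation}\label{j0}
|m_{2^j}(\lambda_j)|\le\frac\ve2,\qquad \int\big(\ve\pm x1_{\{|x|\le2^j\}}\big)^2d\lambda_j\le\ve2^{j-1}.
\end{equation}
This is possible since the integral is at most $2\ve^2+2^{j+1}v_{2^j}(\lambda_j)$.

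\noindent\textbf{STEP 1.} The construction.

We define $X$ together with a truncated sum $Z$, starting from $Z_0=0$. Put
\[
D_n^\pm=2^{j_0+4}+\ve n\pm Z_n,\qquad D_n=\min(D_n^+,D_n^-),\qquad \tau=\inf\{n:D_n<2^{j_0+2}\}.
\]
For $n<\tau$, let $J_n\ge j_0$ be the integer with $2^{J_n+2}\le D_n<2^{J_n+3}$. Draw $X_{n+1}$ from $\lambda_{J_n}$, and set
\[
Z_{n+1}=Z_n+X_{n+1}1_{\{|X_{n+1}|\le2^{J_n}\}}.
\]
From time $\tau$ on, draw from $\lambda_0$. Then $X$ is a $\K$-process.

\noindent\textbf{STEP 2.} A supermartingale estimate.

Fix a sign and $a\ge0$. For $n<\tau$, put $u=a+D_n^\pm$ and $y=D^\pm_{n+1}-D_n^\pm$. Then $u\ge2^{J_n+2}$ and $|y|\le1+2^{J_n}\le u/2$. In particular $D^\pm$ stays positive up to time $\tau$, and
\[
\frac1{u+y}=\frac1u-\frac y{u^2}+\frac{y^2}{u^2(u+y)}\le\frac1u-\frac y{u^2}+\frac{2y^2}{u^3}.
\]
By \eqref{j0}, the conditional mean of $y$ is at least $\ve/2$, and that of $y^2$ is at most $\ve u/8$. So the conditional mean of $1/(u+y)$ is at most $1/u-\ve/(4u^2)$. Summing over $n$, we get for every $N$
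\begin{equation}\label{super}
\sE\Big[\frac1{a+D^\pm_{N\wedge\tau}}\Big]+\frac\ve4\,\sE\Big[\sum_{n<N\wedge\tau}\frac1{(a+D_n^\pm)^2}\Big]\le\frac1{a+2^{j_0+4}}.
\end{equation}

\noindent\textbf{STEP 3.} The conclusion.

Take $a=0$ and add the inequalities \eqref{super} for the two signs. Since $D_\tau<2^{j_0+2}$, we obtain
\[
\sP(\tau<\infty)\le2^{j_0+2}\cdot2\cdot2^{-j_0-4}=\frac12 .
\]
Next take $a=2^{j+3}$. If $J_n=j$, one of the numbers $a+D_n^\pm$ is less than $2a$. Hence
\[
\sE\big[\#\{n<\tau:J_n=j\}\big]\le(2a)^2\cdot\frac4\ve\cdot\frac2a=\frac{2^{j+8}}\ve ,
\]
and therefore
\[
\sE\big[\#\{n<\tau:|X_{n+1}|>2^{J_n}\}\big]\le\frac{2^8}\ve\sum_jr_{2^j}(\lambda_j)<\infty .
\]
Thus, a.s.\ on $\{\tau=\infty\}$, the difference $S_n-Z_n$ is eventually constant, while $|Z_n|\le2^{j_0+4}+\ve n$. It follows that $\sP(\limsup_n|\bar X_n|\le\ve)\ge1/2$. Lemma \ref{lem-BC} gives $\sum_jq_{2^j}(0,6\ve)<\infty$. As $\ve$ is arbitrary, $0\in I$.
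\end{proof}

\subsection{The converse inclusion}

A $\K$-process may stay near the origin by steering against a large variance, so the plain average of its conditional laws need not have small $v$. We use a weighted average, whose variance is bounded in terms of its drift.

\begin{lemma}\label{lem-extract}
Let $n\ge1$ and $0<\ve\le1/2$. Let $X$ be a $\K$-process with $p=\sP(\max_{k\le n}|S_k|>\ve n)\le1/2$. Then there is $\nu\in\K$ such that
\[
r_n(\nu)\le6p,\qquad m_n(\nu)\ge-21\ve-6p,\qquad v_n(\nu)\le6\ve\big(m_n(\nu)+21\ve\big)+24p .
\]
\end{lemma}

\begin{proof}
Put $h=\ve n$ and $\tau=n\wedge\inf\{k:|S_k|>h\}$. All sums below run over $0\le k<\tau$. Let $\kappa_k\in\K$ be the conditional law of $X_{k+1}$ given $X_1,\dots,X_k$, and put
\[
\alpha_k=\int_{|x|\le2h}x\,d\kappa_k,\qquad\beta_k=\int_{|x|\le2h}x^2\,d\kappa_k,\qquad W=\sum X_{k+1}1_{\{|X_{k+1}|\le2h\}} .
\]
For $k<\tau$ we have $|S_k|\le h$, so a step with $|X_{k+1}|>2h$ leaves $[-h,h]$ and is the last one in the sum. Hence
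\begin{equation}\label{big}
\sE\sum\kappa_k(|x|>2h)\le p .
\end{equation}
For the same reason, the partial sums of $W$ equal $S_k$ for $k<\tau$. Therefore
\begin{equation}\label{W}
|W|\le3h,\qquad \sE[W]=\sE\sum\alpha_k,\qquad\sE[W^2]=\sE\sum(2S_k\alpha_k+\beta_k).
\end{equation}

For $k<\tau$, let $w_k=1-S_k/(2h)\in[\frac12,\frac32]$. Put
\[
A=\sE\sum w_k\ge\frac{n(1-p)}2\ge\frac n4,\qquad \nu=\frac1A\,\sE\sum w_k\kappa_k\in\K .
\]
By \eqref{big}, $n\,\nu(|x|>2h)\le6p$. By \eqref{W} and $\beta_k\ge\frac23w_k\beta_k$,
\[
A\,m_{2h}(\nu)=\sE[W]-\frac{\sE[W^2]}{4h}+\frac1{4h}\,\sE\sum\beta_k\ge-\frac{21}4h+\frac A3\,v_{2h}(\nu).
\]
Thus $0\le v_{2h}(\nu)\le3(m_{2h}(\nu)+21\ve)$. Now \eqref{scale}, with $s=2h$ and $t=n$, gives
\[
r_n(\nu)\le6p,\qquad|m_n(\nu)-m_{2h}(\nu)|\le6p,\qquad v_n(\nu)\le2\ve v_{2h}(\nu)+6p .
\]
The lemma follows, since $36\ve p+6p\le24p$.
\end{proof}

\begin{theorem}\label{thm-main}
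We have $M\subset I$. If $M\ne\emptyset$, then $I=M$. The set $M$ contains the mean of every integrable law in $\K$. In particular, $I=M$ if $E_P[|\xi_1|]<\infty$ for some $P\in\Theta$.
\end{theorem}

\begin{proof}
The inclusion is Lemma \ref{lem-suff}. If $\nu\in\K$ is integrable, the constant sequence $\nu_n=\nu$ satisfies \eqref{M} with $\mu=\int x\,d\nu$, by dominated convergence.

Let $\mu\in I$ and $\mu_0\in M$ with $\mu\ne\mu_0$. We must show that $\mu\in M$. After a translation and a reflection, we may assume $\mu_0<\mu=0$. Let $(\lambda^0_j)$ be given by Lemma \ref{lem-dyadic} b) for $\mu_0$, and fix $\ve\in(0,1/2]$. For each $j$, choose a $\K$-process with
\[
p_j=\sP\Big(\max_{k\le2^j}|S_k|>\ve2^j\Big)\le q_{2^j}(0,\ve)+2^{-j}.
\]
Then $\sum_jp_j<\infty$. In the rest of the proof, $r,m,v$ are taken at $t=2^j$, and $j$ is so large that $p_j\le1/2$ and $m(\lambda_j^0)<0$.

Let $\nu_j$ be the law given by Lemma \ref{lem-extract} with $n=2^j$. Put
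\[
\lambda_j=\theta_j\nu_j+(1-\theta_j)\lambda_j^0\in\K,
\]
where $\theta_j=1$ if $m(\nu_j)\le0$, and otherwise $\theta_j\in(0,1)$ is chosen so that $m(\lambda_j)=0$. In both cases $\theta_jm(\nu_j)\le|m(\lambda_j^0)|$. Hence
\begin{align*}
r(\lambda_j)&\le6p_j+r(\lambda_j^0),\\
|m(\lambda_j)|&\le21\ve+6p_j,\\
v(\lambda_j)&\le6\ve\big(|m(\lambda_j^0)|+21\ve\big)+24p_j+v(\lambda_j^0).
\end{align*}
So $(\lambda_j)$ is admissible, and $\limsup_j(|m(\lambda_j)|+v(\lambda_j))\le\ve(21+6|\mu_0|+126\ve)$. Since $\ve$ is arbitrary, Lemma \ref{lem-dyadic} c) shows that $0\in M$.
\end{proof}

\begin{corollary}\label{cor-first}
Assume $\E[|\xi_1|]<\infty$.
\begin{itemize}
\item[i)] $\mu\in I$ if and only if there are $\nu_n\in\K$ with $\sum_n\nu_n(|x|>n)<\infty$ and $m_n(\nu_n)\to\mu$.
\item[ii)] $[\lmu,\umu]\subset I\subset\big[-\E[\xi_1^-],\E[\xi_1^+]\big]$. In particular, \eqref{SLLN} holds for every $\mu\in[\lmu,\umu]$.
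\item[iii)] If $\E[(\xi_1^--c)^+]\to0$ or $\E[(\xi_1^+-c)^+]\to0$ as $c\to\infty$, then $I=[\lmu,\umu]$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}, $I=M$. Each $\nu\in\K$ is a mixture of laws of $\xi_1$, so $\int f\,d\nu\le\E[f(\xi_1)]$ for all Borel $f$ of linear growth.

i) Only sufficiency needs proof. Lemma \ref{lem-dyadic} gives an admissible sequence with $m_{2^j}(\lambda_j)\to\mu$. Fix $l\ge1$. By \eqref{scale}, the sequence $(\lambda_{j-l})_j$ is admissible, $m_{2^j}(\lambda_{j-l})\to\mu$, and
\[
\limsup_jv_{2^j}(\lambda_{j-l})\le2^{-l}\sup_jv_{2^j}(\lambda_j)\le2^{-l}\,\E[|\xi_1|].
\]
So condition c) of Lemma \ref{lem-dyadic} holds.

ii) The closed interval $I$ contains $E_P[\xi_1]$ for every $P\in\Theta$, so it contains $[\lmu,\umu]$. Also $-\E[\xi_1^-]\le m_n(\nu)\le\E[\xi_1^+]$ for $\nu\in\K$.

iii) By symmetry, assume that the negative tail is uniformly integrable. Let $\mu$ and $(\nu_n)$ be as in i). Since $m_n(\nu_n)\le\umu+2\,\E[(\xi_1^--n/2)^+]$, we have $\mu\le\umu$. Along a subsequence, $\nu_n$ converges weakly to some $\nu\in\K$. For $0<c\le n$,
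\[
m_n(\nu_n)\ge\int(x\wedge c)\,d\nu_n-c\,\nu_n(x>n).
\]
By uniform integrability, the right side tends to $\int(x\wedge c)\,d\nu$ along the subsequence. Letting $c\to\infty$ gives $\mu\ge\int x\,d\nu\ge\lmu$.
\end{proof}

\section{Some examples}

Every nonempty, convex and weakly compact set $\K$ of laws on $\R$ occurs in our setting (see \cite[Section 2]{LZ}). Take $\Omega=\R^\N$, let $\xi_k$ be the coordinates, and let $\Theta$ consist of all laws generated by Borel kernels with values in $\K$. Choosing nearly optimal, piecewise constant kernels proves \eqref{iid}. The set $\Theta$ is tight. It is also closed, being defined by the inequalities in the proof of Lemma \ref{lem-transfer} i). So (C) holds. We use this construction in all three examples. The first is a two-sided relative of the counterexample to the weak law in \cite{LZ}.

\begin{example}[A series test]\label{ex-test}\rm
Let $1<\gamma_1\le\gamma_2\le\cdots$, and put $a_k=2^k$, $b_k=2^k\gamma_k$. Define
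\[
\rho_k=\Big(1-\frac1{a_k}-\frac1{b_k}\Big)\delta_0+\frac1{a_k}\delta_{a_k}+\frac1{b_k}\delta_{-b_k},\qquad\rho_\infty=\delta_0 .
\]
Let $\K$ be the set of mixtures $\sum_{1\le k\le\infty}\theta_k\rho_k$. It is weakly compact because $\rho_k\to\rho_\infty$. We have $\E[|\xi_1|]=2$ and $\lmu=\umu=0$. We claim that
\[
I=[0,1]\ \text{ if }\ \sum_k\frac1{\gamma_k}<\infty,\qquad I=\{0\}\ \text{ if }\ \sum_k\frac1{\gamma_k}=\infty .
\]
For $\nu=\sum\theta_k\rho_k$, the number $m_{2^j}(\nu)$ is the sum of the $\theta_k$ with $a_k\le2^j<b_k$. So it lies in $[0,1]$, and $0\in I\subset[0,1]$. These indices satisfy $b_k\le2^j\gamma_j$, whence $r_{2^j}(\nu)\ge m_{2^j}(\nu)/\gamma_j$. If the series diverges, no admissible sequence can therefore have a positive limit of truncated means. If it converges, take $\lambda_j=\rho_j$, for which $m_{2^j}=1$ and $r_{2^j}=1/\gamma_j$. The claim follows from Corollary \ref{cor-first} and Lemma \ref{lem-dyadic}.
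\end{example}

\begin{example}[Product measures do not suffice]\label{ex-product}\rm
In Example \ref{ex-test}, take $\gamma_k=k\log^2(k+2)$, so that $I=[0,1]$. We show that no product measure in $\Theta$ gives $\bar\xi_n\to\mu$ a.s.\ with $\mu>0$.

Suppose that one does, with marginals $\sum_k\theta_{n,k}\rho_k$. Realize it by first drawing independent labels $k(n)$, and then drawing $\xi_n$ from $\rho_{k(n)}$. Let $H_j=(2^j,2^{j+1}]\cap\N$, and put
\[
\Lambda_j=\sum_{n\in H_j}\ \sum_{k<\infty:\ b_k>2^j}\frac{\theta_{n,k}}{a_k}.
\]
Call $n\in H_j$ \emph{large} if $\xi_n\ne0$ and $b_{k(n)}>2^j$. For large $j$, each $n\in H_j$ is large with probability at most $1/2$, and these probabilities add up to at most $2\Lambda_j$. So $H_j$ has no large index with probability at least $e^{-4\Lambda_j}$.

Given this event, the $\xi_n$ with $n\in H_j$ are independent and centred, with variances at most $4\cdot2^j$. By Cantelli's inequality, their sum is at most $\mu2^{j-1}$ with conditional probability at least $\mu^2/(16+\mu^2)$. The block sums are independent and asymptotic to $\mu2^j$ a.s. Hence the second Borel--Cantelli lemma gives
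\[
\sum_je^{-4\Lambda_j}<\infty .
\]
On the other hand $\xi_n/n\to0$ a.s., so the same lemma gives $\sum_j\sum_{n\in H_j}P(\xi_n<-2^j)<\infty$. The labels $k>2j$ contribute at most $2^{-j}$ to $\Lambda_j$, and the others satisfy $1/b_k\ge1/(a_k\gamma_{2j})$. Hence
\[
\sum_j\frac{\Lambda_j}{\gamma_{2j}}<\infty .
\]
For each $j$, either $\Lambda_j\ge\frac18\log j$ or $e^{-4\Lambda_j}\ge j^{-1/2}$. So the sum of the $j$th terms of the two series is at least a constant times $1/(j\log j)$ for large $j$. This is a contradiction.
\end{example}

\begin{example}[The hypothesis $M\ne\emptyset$ is needed]\label{ex-empty}\rm
Let $U$ satisfy $\sP(U>x)=x^{-1/2}$ for $x\ge1$. For $a\ge1$, let $\rho^\pm_a$ be the law of $\pm U1_{\{U\notin(a,a^{5/2}]\}}$. These laws form a tight family. Let $\K$ be its closed convex hull. We show that $M=\emptyset$ and $0\in I$.

Let $t\ge16$. The quantity $r_t(\nu)+v_t(\nu)$ is the integral of the bounded continuous function $(x^2\wedge t^2)/t$. If $a\ge t^{3/4}$, then
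\[
r_t(\rho_a^\pm)+v_t(\rho_a^\pm)\ge\frac1t\Big(\frac{t^{3/4}}4\Big)^2\,\sP\Big(\frac{t^{3/4}}4<U\le t^{3/4}\Big)=\frac{t^{1/8}}{16}.
\]
If $a<t^{3/4}$, then $r_t(\rho^\pm_a)\ge t\,\sP(U>t^{15/8})=t^{1/16}$. Hence $r_t+v_t\ge t^{1/16}/16$ on all of $\K$, and $M=\emptyset$ by Lemma \ref{lem-dyadic}.

Now fix $n$ and put $a=n^{7/8}$. Draw $X_{k+1}$ from $\rho_a^+$ if $S_k\le0$, and from $\rho_a^-$ otherwise. With probability at least $1-na^{-5/4}=1-n^{-3/32}$, the first $n$ steps all have size at most $a$. In that case $|S_k|\le a$ for all $k\le n$. Thus $q_n(0,\ve)\le n^{-3/32}$ for large $n$, and $0\in I$.

So $\bar\xi_n\to0$ a.s.\ under some $P\in\Theta$, although no law in $\K$ is integrable.
\end{example}

\renewcommand{\refname}{\large References}
\end{document}
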